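\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\kk}{\mathsf{k}}

\title[The critical amplitude for response solutions]
{The critical forcing amplitude for response solutions of strongly dissipative oscillators with any frequency vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the oscillator $\ddot x+\eps^{-1}\dot x+g(x)=Af(\omega t)$, where $g$ is a nonlinear polynomial with $g'>0$, $f$ is analytic on a torus, and $\omega$ satisfies no arithmetic condition. We ask how large $A$ can be before the response solution is lost. The classical criteria allow a power of $1/\eps$. We prove that, for every such $f$, there is a unique, analytic, globally attracting response solution for all $A\le e^{c/\eps}$. When the forcing has only simple zeros, we show that the exponential scale is optimal, and we give explicit lower and upper thresholds in terms of the spacing of the zeros. For equally spaced zeros the two thresholds agree up to a constant factor. For instance, for Duffing's equation driven by an amplitude-modulated cosine, the response solution attracts all solutions if $A\le c\,\eps^{-4}e^{6\pi/\eps}$ and does not exist if $A\ge C\eps^{-4}e^{6\pi/\eps}$. The proofs combine averaging in the action variable with a scattering analysis at the zeros of the forcing.
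\end{abstract}

\maketitle

\section{Introduction}

A response solution of a quasi-periodically forced system is a quasi-periodic solution that has the frequencies of the forcing. It is now well established that strong friction produces such solutions, and that it can remove the arithmetic conditions needed in conservative problems. These results are perturbative: either the forcing is small, or it is kept fixed while the friction tends to infinity. They do not tell how much friction a given forcing really requires.

We study this question for the scalar model
\begin{equation}\label{eq}
\ddot x+\frac1\eps\,\dot x+g(x)=A\,f(\theta+\omega t),\qquad x\in\R .
\end{equation}
Here $g$ is a polynomial of odd degree $p\ge3$ with $g'>0$, $f$ is analytic on $\T^d=(\R/2\pi\mathbb Z)^d$, $\theta\in\T^d$ is the initial phase, $\eps>0$ is small and $A\ge0$ is arbitrary.

We show that the response solution persists up to amplitudes that are \emph{exponentially} large in $1/\eps$, for every $f$ and every $\omega$. For forcings with simple zeros we also locate its breakdown. A typical case is
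\begin{equation}\label{example}
\ddot x+\frac1\eps\,\dot x+x+x^3=A\,(1+m\cos\omega_2t)\cos t,\qquad 0<m<1,\quad\omega_2\notin\mathbb Q .
\end{equation}
There are constants $c,C>0$ such that the following holds for all small $\eps$. If $A\le c\,\eps^{-4}e^{6\pi/\eps}$, then \eqref{example} has an analytic response solution which attracts every solution. If $A\ge C\eps^{-4}e^{6\pi/\eps}$, it has no response solution, and indeed no almost periodic solution.

\subsection{Remarks on the literature}
Response solutions of \eqref{eq} for small $\eps$ were constructed by resummation of series in \cite{GBD05,GBD06,Gen10} and by a contraction argument in \cite{CCL13}, under non-resonance conditions. Their global attractivity was studied in \cite{BDG07}. The non-resonance conditions were removed in \cite{GV17,GMV17,WL19}; see \cite{GV20} for degenerate equilibria. The paper of Wang and de la Llave \cite{WL19}, which is our starting point, requires either the forcing or the nonlinear part of $g$ to be small. It lists such smallness conditions among the main criteria for comparing results in this area.

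Explicit conditions for the convergence of all solutions to a single one go back to \cite{CL47,Reu51,Lou57}; see \cite{FH13} for Duffing's equation. They compare the friction with the size of the derivatives of $g$ along the motion. For \eqref{eq} this restricts $A$ to a power of $1/\eps$, and we know of no earlier theorem that goes beyond such a range.

In the other direction, it is known from constructed examples that dissipativity alone does not imply the existence of almost periodic solutions \cite{FF71}; see also \cite{OT03}. These examples do not address the size of the threshold in \eqref{eq}.

The closest work on the mechanism concerns Duffing's equation with large \emph{periodic} forcing. Byatt-Smith \cite{BS86,BS89} studied it by matched asymptotic expansions, and Eilenberger and Schmidt \cite{ES92} reduced its Poincar\'e map approximately to a map of the circle. The picture of a kick at each zero of the forcing, followed by a damped oscillation with amplitude-dependent frequency, is due to these authors, and it suggests the scaling that we prove. The stretching of curves by shear in Section~\ref{sec:proof2} is familiar from kicked oscillators \cite{WY03}.

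\subsection{The method of this paper}
For large $A$ the forcing is slow compared with the free oscillations. Away from the zeros of $f$ the solution follows the instantaneous equilibrium, and perturbations decay at a rate proportional to $1/\eps$. Near the zeros this description fails, and Gronwall's inequality only bounds the growth of perturbations by the exponential of a power of $A$. However, the oscillator with frozen forcing is integrable. Using this, we show that the true loss is only a power of $A$, whatever the multiplicity of the zeros. This gives existence for $\log A\le c/\eps$.

When the zeros are simple we compute the map from one zero to the next in the $C^1$ topology. The passage through a zero converges to the scattering map of $Y''+Y^p=as$. A monotonicity argument shows that this passage always excites an oscillation. Until the next zero, the oscillation is sheared by a power of $A$ and damped by $e^{-T/(2\eps)}$, where $T$ is the time between the zeros. The threshold is the amplitude at which these two factors balance. No small divisors appear.

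\subsection{What is not proved}
When the zeros are not equally spaced, our lower threshold involves their mean spacing and our upper threshold involves the largest spacing. We do not close this gap. For forcings with multiple zeros we prove only the lower bound. The integrability of the frozen oscillator is essential, so we make no claim for systems or partial differential equations.

\subsection{Organization of the paper}
Section~\ref{sec:form} contains the assumptions and reduces existence to a linear estimate. Section~\ref{sec:action} introduces the action variable. The results are stated in Section~\ref{sec:results}. General forcings are treated in Section~\ref{sec:proof1}, and forcings with simple zeros in Sections~\ref{sec:return} and \ref{sec:proof2}. Section~\ref{sec:examples} gives examples.

\section{The formulation for equation \eqref{eq}}\label{sec:form}

\subsection{Preliminaries}
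We write $\gamma=1/\eps\ge1$ and $p=2k+1$. The letters $c,C$ denote positive constants which depend only on $g,f,\omega$ unless we say otherwise, and $a\asymp b$ means $cb\le a\le Cb$. We always assume:

\medskip
$\mathbf H$: $g$ is a real monic polynomial of odd degree $p\ge3$ with $g'>0$ on $\R$. The function $f:\T^d\to\R$ is real analytic and not identically zero. The components of $\omega\in\R^d$ are rationally independent.
\medskip

The last requirement is only a normalization, since one can restrict $f$ to the closure of the orbit $\theta+\omega t$. After translating $x$ we may assume $g(0)=0$. Then $g'(x)\asymp1+x^{2k}$, and $G(x)=\int_0^xg$ satisfies $G(x)\asymp xg(x)\asymp x^2+x^{p+1}$.

For the sharp results we assume that the zeros of the forcing are simple:

\medskip
$\mathbf Z$: The set $\Sigma=\{f=0\}$ is not empty, and $\omega\cdot\nabla f\ne0$ on $\Sigma$.
\medskip

Then $\Sigma$ is a global cross-section of the linear flow on $\T^d$. Let $T:\Sigma\to(0,\infty)$ be the return time, with extreme values $T_{\min}$ and $T_{\max}$, and let $\Pi(\theta)=\theta+\omega T(\theta)$ be the return map. The $n$-th return time $t_n(\theta)$ satisfies, by unique ergodicity,
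\begin{equation}\label{meanT}
t_n(\theta)/n\longrightarrow\overline T\qquad\text{uniformly on }\Sigma ,
\end{equation}
where $\overline T$ is the mean spacing of the zeros. We also set
\[
S(\theta)=\int_0^{T(\theta)}|f(\theta+\omega t)|^{k/p}\,dt,\qquad\theta\in\Sigma .
\]
This function is smooth, because $f(\theta+\omega T(\theta)\tau)$ is $\tau(1-\tau)$ times a smooth nonvanishing function for $0\le\tau\le1$. Our last assumption excludes, in particular, periodic forcing:

\medskip
$\mathbf N$: $S$ is not constant on some connected component of $\Sigma$.

\subsection{Hull functions and bounded solutions}
A response solution is a family of solutions $x(t)=U(\theta+\omega t)$ with a continuous hull function $U:\T^d\to\R$. We call a solution \emph{bounded} if $x$ and $\dot x$ are bounded on all of $\R$.

\begin{definition}
The pair $(\eps,A)$ is \emph{regular} if there is a real analytic $U:\T^d\to\R$ such that, for every $\theta$, the function $U(\theta+\omega t)$ is the only bounded solution of \eqref{eq}, and every solution converges to it exponentially as $t\to+\infty$.
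\end{definition}

Let $\Phi_t(\theta,\cdot)$ be the time-$t$ map of \eqref{eq} in the $(x,\dot x)$-plane. Let $\mathcal B\subset\T^d\times\R^2$ be the set of initial data of bounded solutions, and put $\Lambda=(1+A)^{1/p}$.

\begin{lemma}\label{lem:bounds}
The set $\mathcal B$ is compact and attracts all bounded sets. Bounded solutions satisfy $|x|+|\dot x|\le C\gamma\Lambda^p$. If $\gamma\ge\Lambda^k$, they satisfy $|x|\le C\Lambda$.
\end{lemma}

\begin{proof}
The classical function $W=\frac12\dot x^2+\frac12(\dot x+\gamma x)^2+2G(x)$ satisfies $W\ge\gamma^2x^2/4$ and
\begin{equation}\label{Wdot}
\dot W=-\gamma\big(\dot x^2+xg(x)\big)+Af\,(2\dot x+\gamma x).
\end{equation}
By Young's inequality, $\dot W\le-1$ outside the set $\dot x^2+xg(x)\le C(A^2\gamma^{-2}+\Lambda^{p+1})$. On this set $W\le C\gamma^2\Lambda^{2p}$, and $W\le C\gamma^2\Lambda^2$ if $\gamma\ge\Lambda^k$. The corresponding sublevel set of $W$ is therefore absorbing, and $\mathcal B$ is the global attractor.
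\end{proof}

The next criterion is standard. Its proof is recalled in Appendix~\ref{app}.

\begin{lemma}\label{lem:crit}
If $\|D\Phi_{t_0}\|<1$ on $\mathcal B$ for some $t_0>0$, then $(\eps,A)$ is regular. Here $D$ is the derivative with respect to $(x,\dot x)$.
\end{lemma}

\section{The action of the frozen oscillator}\label{sec:action}

\subsection{Homogeneous functions}
For $\kappa\ge0$ let $g_\kappa(Y)=\kappa^pg(Y/\kappa)$, so that $g_0(Y)=Y^p$. We consider the system
\begin{equation}\label{sys}
Y'=P,\qquad P'=F(s)-g_\kappa(Y)-\delta P,
\end{equation}
with a constant $\delta\ge0$. Equation \eqref{eq} is the case $\kappa=1$, $\delta=\gamma$, $F=Af$. A rescaled version will be used in Section~\ref{sec:return}.

On $\mathcal M=\{(Y,P,F,\kappa)\ne0:\kappa\ge0\}$ we give the four coordinates the weights $1,\ k+1,\ p,\ 1$. A function \emph{of weight $r$} is a smooth function on $\mathcal M$ which is homogeneous of degree $r$ under the corresponding dilations. The frozen vector field
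\[
\mathcal V=P\,\partial_Y+(F-g_\kappa(Y))\,\partial_P
\]
has the Hamiltonian $H=\frac12P^2+\int_0^Yg_\kappa-FY$. This function is strictly convex in $(Y,P)$, and its minimum is nondegenerate unless $F=\kappa=0$.

Let $2\pi J$ be the area enclosed by the orbit of $\mathcal V$ through a given point. By the classical theory of action-angle variables, including the case of a nondegenerate minimum \cite{AKN}, $J$ is smooth on $\mathcal M$. Moreover $\mathcal V=\Omega\,\mathcal V_J$, where $\mathcal V_J$ generates a smooth action $(R_\phi)_{\phi\in\T}$ of the circle and $\Omega>0$ is a smooth function of $(J,F,\kappa)$. The weights of $J$ and $\Omega$ are $k+2$ and $k$.

We measure size by the invariant function of weight one
\[
\varrho=\big(J^{2p}+F^{2k+4}+\kappa^{2p(k+2)}\big)^{1/(2p(k+2))}.
\]
For a vector $\xi$ tangent to the $(Y,P)$-plane, we define $\nn(\xi)^2$ by averaging the metric $\varrho^{-2}dY^2+\varrho^{-2k-2}dP^2$ over the circle action. Since $\{\varrho=1\}$ is compact, the averaged metric is equivalent to the original one. For the same reason, any $\psi$ of weight $r$ satisfies
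\begin{equation}\label{hom}
|\psi|\le C\varrho^r,\qquad|d\psi(\xi)|\le C\varrho^r\nn(\xi).
\end{equation}

\subsection{The corrected action}
Write $\langle\cdot\rangle$ for the average over the circle action. Differentiating the area gives $\partial_FJ=(\langle Y\rangle-Y)/\Omega$ and $P\partial_PJ=P^2/\Omega$. Hence $\langle\partial_FJ\rangle=0$ and $\langle P\partial_PJ\rangle=J$. If $\langle\psi\rangle=0$, the equation $\mathcal V\chi=\psi$ is solved by $\chi=(2\pi\Omega)^{-1}\int_0^{2\pi}\phi\,\psi\circ R_\phi\,d\phi$. So there are $\chi_1$ of weight $1-2k$ and $\chi_2$ of weight $2$ with
\[
\mathcal V\chi_1=\partial_FJ,\qquad\mathcal V\chi_2=P\partial_PJ-J .
\]

\begin{lemma}\label{lem:action}
Along \eqref{sys}, the function $\widetilde J=J-F'\chi_1+\delta\chi_2$ satisfies $\widetilde J'=-\delta J+R$, where $R$ is a function of $(s,Y,P)$ with the following property. Suppose that, at a given point and time, a number $\lambda\ge\delta$ satisfies
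\begin{equation}\label{slow}
|F'|\le C\lambda\varrho^p,\qquad|F''|\le C\lambda^2\varrho^p .
\end{equation}
Then, at that point and time, $|\varrho'|\le C\lambda\varrho$ and
\begin{gather*}
|\widetilde J-J|\le C\lambda\varrho^2,\qquad|R|\le C\lambda^2\varrho^2,\\
|d(\widetilde J-J)(\xi)|\le C\lambda\varrho^2\nn(\xi),\qquad|dR(\xi)|\le C\lambda^2\varrho^2\nn(\xi).
\end{gather*}
\end{lemma}

\begin{proof}
The derivative along \eqref{sys} of a function on $\mathcal M$ is given by $\mathcal V+F'\partial_F-\delta P\partial_P$. Therefore
\[
R=-F''\chi_1-F'^2\partial_F\chi_1+\delta F'(P\partial_P\chi_1+\partial_F\chi_2)-\delta^2P\partial_P\chi_2 .
\]
All the estimates follow from \eqref{hom}, from $p+1-2k=2$ and from $\mathcal V\varrho=0$.
\end{proof}

\section{Statement of the main results}\label{sec:results}

The first theorem holds for every analytic forcing.

\begin{theorem}\label{thm1}
Assume $\mathbf H$. There are $\eps_0,c_0>0$ such that $(\eps,A)$ is regular whenever
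\[
0<\eps\le\eps_0,\qquad0\le A\le e^{c_0/\eps}.
\]
If $f$ has no zeros, then $(\eps,A)$ is regular for all $0<\eps\le\eps_0$ and all $A\ge0$.
\end{theorem}

The second theorem locates the breakdown. For $T>0$ define
\begin{equation}\label{Astar}
A_*(T)=\left(\frac1\eps\,\exp\frac{p\,T}{2(p-2)\,\eps}\right)^{\frac{3p-1}{p-1}}.
\end{equation}
For $p=3$ this is $\eps^{-4}e^{6T/\eps}$.

\begin{theorem}\label{thm2}
Assume $\mathbf H$ and $\mathbf Z$. There are $\eps_0,c,C>0$ such that the following holds for $0<\eps\le\eps_0$.
\begin{enumerate}
\item[(a)] If $0\le A\le c\,A_*(\overline T)$, then $(\eps,A)$ is regular.
\item[(b)] If $A\ge C A_*(T_{\max})$, then \eqref{eq} has uncountably many bounded solutions for every $\theta$.
\item[(c)] If $A\ge C A_*(T_{\max})$ and $\mathbf N$ holds, then there is no $\theta$ for which \eqref{eq} has a Bohr almost periodic solution. In particular, there is no response solution.
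\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume $\mathbf H$, with $\omega_1=1$ and $f(\theta)=b(\theta_2,\dots,\theta_d)\cos\theta_1$, where $b>0$. For small $\eps$, the pair $(\eps,A)$ is regular if $A\le cA_*(\pi)$ and is not regular if $A\ge CA_*(\pi)$. If $b$ is not constant, there is no almost periodic solution in the second case.
\end{corollary}

\begin{remark}
The case of constant $b$ is included. Thus the amplitude at which the sinusoidally forced Duffing equation ceases to have a globally attracting periodic solution is $\eps^{-4}e^{6\pi/\eps}$, up to a bounded factor.
\end{remark}

\section{General forcing: Proof of Theorem~\ref{thm1}}\label{sec:proof1}

Let $x$ be a bounded solution. By Lemma~\ref{lem:crit}, it suffices to prove uniform exponential decay for the variational equation
\begin{equation}\label{var}
\ddot v+\gamma\dot v+q(t)v=0,\qquad q=g'(x(t)).
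\end{equation}

\subsection{The overdamped range}
By Lemma~\ref{lem:bounds}, there is $C_1\ge1$ such that $\gamma\ge C_1\Lambda^k$ implies $q\le\gamma^2/2$. In this case $y=v+2\dot v/\gamma$ satisfies
\[
\frac d{dt}(y^2+v^2)=-\Big(\gamma-\frac q\gamma\Big)(y-v)^2-\frac q\gamma(y+v)^2\le-\frac{2\min g'}{\gamma}(y^2+v^2),
\]
and we are done. For the rest of the section we assume
\begin{equation}\label{under}
\gamma\le C_1\Lambda^k .
\end{equation}
Then $\Lambda$ is large when $\eps$ is small, and $|x|+|\dot x|\le\Lambda^C$.

\subsection{A polynomial bound on the growth}
The following estimate holds whether or not $f$ vanishes on the interval.

\begin{proposition}\label{prop:growth}
On any time interval of length $\ell\le1$, the solution operator of \eqref{var} has norm at most $\Lambda^Ce^{C\gamma\ell}$.
\end{proposition}

\begin{proof}
We may assume that the interval lies in $[0,1]$. We use Section~\ref{sec:action} with $\kappa=1$, $\delta=\gamma$ and $F=Af$. Then $1\le\varrho\le\Lambda^C$.

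We first choose $\lambda$. The functions $\varphi(t)=f(\theta+\omega t)+i/A$, with $\theta\in\T^d$ and $1\le A\le\infty$, form a compact family of holomorphic functions on a fixed complex neighborhood of $[0,1]$. None of them vanishes identically, because the orbits on $\T^d$ are dense. By compactness and Hurwitz's theorem,
\[
\varphi(t)=\psi(t)\prod_{j=1}^n(t-\tau_j),\qquad n\le C,
\]
where the $\tau_j$ are the zeros in a smaller fixed neighborhood, and $\dot\psi/\psi$ and $\ddot\psi/\psi$ are uniformly bounded on $[0,1]$. Since $|\varphi|\ge1/A$ on the real axis and $\varphi$ is uniformly Lipschitz, $|\operatorname{Im}\tau_j|\ge c/A$. Set
\[
\lambda(t)=\gamma+\sum_j|t-\tau_j|^{-1}.
\]
Then $1\le\lambda\le\Lambda^C$ and $|\dot\lambda|\le\lambda^2$, and the integral of $\lambda$ over our interval is at most $\gamma\ell+C\log\Lambda$. Condition \eqref{slow} holds because $A|\varphi|\le|F|+1\le C\varrho^p$.

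Let $\xi=(v,\dot v)$ solve \eqref{var}, and put
\[
\nn=\nn(\xi),\qquad\kk=\frac{d\widetilde J(\xi)}{\lambda\varrho^2}.
\]
By Lemma~\ref{lem:action},
\begin{equation}\label{dJ}
|dJ(\xi)|\le C\lambda\varrho^2(|\kk|+\nn).
\end{equation}
We estimate the contribution of each part of the vector field to $\dot\nn$. The metric $\nn$ is invariant under $\mathcal V_J$, and $\nn(\mathcal V_J)\le C$. Hence $\mathcal V=\Omega\mathcal V_J$ contributes at most $C|d\Omega(\xi)|\le C\varrho^{-2}|dJ(\xi)|$. By homogeneity and \eqref{slow}, the fields $\dot F\partial_F$ and $\gamma P\partial_P$ contribute at most $C\lambda\nn$. Therefore
\[
|\dot\nn|\le C\lambda(|\kk|+\nn).
\]
Differentiating the identity of Lemma~\ref{lem:action} in the direction $\xi$ gives
\[
\frac d{dt}\,d\widetilde J(\xi)=-\gamma\,dJ(\xi)+dR(\xi).
\]
Together with \eqref{dJ}, $|\dot\lambda|\le\lambda^2$ and $|\dot\varrho|\le C\lambda\varrho$, this yields $|\dot\kk|\le C\lambda(|\kk|+\nn)$. So $|\kk|+\nn$ grows at most by the factor $\exp(C\int\lambda)$. Finally, $|\kk|+\nn$ is comparable to $|\xi|$ up to a factor $\Lambda^C$.
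\end{proof}

\subsection{Contraction away from the zeros}
Fix $\eta>0$. Constants with a subscript $\eta$ may depend on it, and $\eps$ is small in terms of $\eta$. Put
\[
E=qv^2+\tfrac12\dot v^2+\tfrac12(\dot v+\gamma v)^2 .
\]

\begin{lemma}\label{lem:contr}
Suppose that $|f|\ge\eta/2$ during the time interval $[t-\ell,t]$, where $\gamma\ell\ge C_\eta\log\Lambda$. Then, at time $t$, solutions of \eqref{var} satisfy $\dot E\le-c\gamma|f|E$, with $c$ independent of $\eta$.
\end{lemma}

\begin{proof}
On this interval the equilibrium $x_*=g^{-1}(Af)$ satisfies $|x_*|\asymp\Lambda|f|^{1/p}$ and $|\dot x_*|+|\ddot x_*|\le C_\eta\Lambda$. Put $u=x-x_*$ and
\[
G_*(t,u)=\int_0^u\big(g(x_*+y)-g(x_*)\big)dy .
\]
Up to constants depending on $\eta$, $G_*$ is comparable to $\Lambda^{2k}u^2+u^{p+1}$. We also have $u\,\partial_uG_*\ge G_*$ and
\[
|\partial_tG_*|\le C_\eta\Lambda\big(\Lambda^{2k-1}u^2+|u|^p\big)\le C_\eta G_* .
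\]
The equation for $u$ is $\ddot u+\gamma\dot u+\partial_uG_*=O_\eta(\gamma\Lambda)$. Let $W_*=\frac12\dot u^2+\frac12(\dot u+\gamma u)^2+2G_*$. By \eqref{under}, $W_*\le C_\eta(\dot u^2+G_*)$. The computation \eqref{Wdot} now gives, for large $\gamma$,
\[
\dot W_*\le-c_\eta\gamma W_*+C_\eta\gamma\Lambda\sqrt{W_*}.
\]
Initially $W_*\le C_\eta\Lambda^C$. Hence $\sqrt{W_*}\le C_\eta\Lambda$ at time $t$, so that $|u|\le C_\eta$ and $|\dot x|\le C_\eta\Lambda$. Consequently
\[
q\ge c\Lambda^{2k}|f|^{2k/p}\ge c\gamma^2|f|,\qquad|\dot q|\le C_\eta q\le\tfrac12\gamma q .
\]
It follows that
\[
\dot E=\dot qv^2-\gamma(\dot v^2+qv^2)\le-\frac\gamma2(\dot v^2+qv^2)\le-\frac\gamma4\,\frac q{q+\gamma^2}\,E\le-c\gamma|f|E .\qedhere
\]
\end{proof}

\subsection{End of the proof}
If $f$ has no zeros, take $\eta=\min|f|$. Lemma~\ref{lem:contr} applies at all times with $\ell$ as large as we like, so there is no restriction on $A$.

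Suppose now that $f$ has zeros. If $|f|\ge\eta$ at time $t$, then $|f|\ge\eta/2$ on $[t-c\eta,t]$. So Lemma~\ref{lem:contr} applies on the set $\mathcal G=\{t\in[0,1]:|f(\theta+\omega t)|\ge\eta\}$, provided $\gamma\ge C_\eta\log\Lambda$.

By analyticity and compactness, $\mathcal G$ has at most $C_\eta$ components. The measure of $[0,1]\setminus\mathcal G$ tends to zero with $\eta$, uniformly in $\theta$, and $\int_0^1|f|\,dt\ge c$. The norm $\sqrt E$ is equivalent to the Euclidean norm up to a factor $\Lambda^C$. Using Proposition~\ref{prop:growth} on the complement of $\mathcal G$, we obtain on $\mathcal B$
\[
\log\|D\Phi_1\|\le-c\gamma\int_{\mathcal G}|f|\,dt+C\gamma\,\big|[0,1]\setminus\mathcal G\big|+C_\eta\log\Lambda .
\]
Fix $\eta$ so small that the sum of the first two terms is at most $-c'\gamma$ for some $c'>0$. If $A\le e^{c_0\gamma}$ with $c_0$ small, and $\gamma$ is large, the right-hand side is negative. Lemma~\ref{lem:crit} finishes the proof. \qed

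\section{Forcing with simple zeros: the return map}\label{sec:return}

\subsection{Rescaling}
Assume $\mathbf Z$ and let $\theta\in\Sigma$. Set
\[
\kappa=A^{-1/(3k+1)},\qquad\mu=\kappa^k,\qquad\delta=\gamma\mu,\qquad x(t)=\kappa^{-1}Y(t/\mu).
\]
Then \eqref{eq} becomes \eqref{sys} with $F(s)=\mu^{-1}f(\theta+\omega\mu s)$. Throughout this section $\mu$ is small and
\begin{equation}\label{regime}
1\le\gamma\le\Gamma\log(1/\mu),
\end{equation}
where $\Gamma$ is a fixed number on which the constants may depend. We also allow the limiting case $\mu=0$. By this we mean $\kappa=\delta=0$ and $F(s)=as$, where $a=\omega\cdot\nabla f(\theta)$.

\begin{lemma}\label{lem:apriori}
There is $C_2$ such that every solution satisfies
\[
J(s)\le C_2+4e^{-\delta(s-s_1)/4}J(s_1),\qquad s\ge s_1 .
\]
In particular, if $\mu>0$, bounded solutions satisfy $J\le C_2$ at all times.
\end{lemma}

\begin{proof}
Let $\Delta(s)$ be the distance from $s$ to the zeros of $F$. Then $c\Delta\le|F|\le C/\mu$, $|F'|\le C$ and $|F''|\le C\mu\le C\delta$. So \eqref{slow} holds with $\lambda=\delta+\varrho^{-p}$. Where $J\ge1$ we have $\varrho^p\ge c(1+\Delta)$. By \eqref{regime} we also have there
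\[
\delta\varrho^2\le C\delta(J+\mu^{-2/p})\le C(\delta J+1).
\]
Since $2-2/p\ge4/3$, it follows that
\[
\lambda\varrho^2\le C(\delta J+1),\qquad\lambda^2\varrho^2\le C\big(\delta^2J+\delta+(1+\Delta)^{-4/3}\big).
\]
By Lemma~\ref{lem:action}, there is a constant $J_0$ such that $J\ge J_0$ implies $J/2\le\widetilde J\le2J$ and
\[
\widetilde J'\le-\tfrac14\delta\widetilde J+C(1+\Delta)^{-4/3}.
\]
The zeros of $F$ are at least $T_{\min}/\mu$ apart, and $\delta/\mu\ge1$. Hence $\int_{-\infty}^se^{-\delta(s-s')/4}(1+\Delta(s'))^{-4/3}ds'\le C$. For $\mu=0$ this also holds, since there is only one zero. It remains to integrate the differential inequality over the intervals on which $J\ge J_0$.
\end{proof}

\subsection{A normal form between the zeros}\label{sec:nf}
To the zero at $s=0$ we attach the time interval $[s_-,s_+]$, where
\[
s_-=-\frac1{\mu\log(1/\mu)},\qquad s_+=\frac{T(\theta)}\mu+s_- .
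\]
Thus the time $s_+$ for $\theta$ is the time $s_-$ for $\Pi\theta$. For $\mu=0$ we put $s_\pm=\pm\infty$. We work on the part of this interval where $|s|\ge L$, with a large constant $L$. By \eqref{regime}, there we have
\[
\frac{c|s|}{\log|s|}\le|F|\le C|s|,\quad\mu\le\frac C{|s|},\quad\delta\le\frac{C\log|s|}{|s|},\quad e^{-\delta s}\le C,\quad e^{\delta s}\le|s|^C .
\]
We say that a function $X$ has \emph{order $r$} if
\[
|\partial_s^j\partial_\theta^iX|\le C_j|s|^{r-j}(\log|s|)^{C_j},\qquad j\ge0,\quad i=0,1,
\]
uniformly in $\theta,\mu,\gamma$. Here $\partial_\theta$ is a derivative along $\Sigma$ at fixed $s$. For a function that depends also on a variable in a bounded set, we require the same of all its derivatives in that variable. For example, $|F|^r$ has order $r$, $\delta$ has order $-1$, $\kappa$ has order $-1/k$, and $e^{-\delta s/2}$ has order $0$. We put
\[
\alpha=\frac{k+2}{2p},\qquad\beta=1+\frac kp,\qquad\text{so that }\ 0<\alpha<\beta<\tfrac32 .
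\]

\medskip\noindent\textbf{Step 1. An approximate non-oscillating solution.}
Let $\mathcal E(Y)=Y''+\delta Y'+g_\kappa(Y)-F$, and define
\[
Y_0=g_\kappa^{-1}(F),\qquad Y_{j+1}=Y_j-\mathcal E(Y_j)/g_\kappa'(Y_0).
\]
The ratio $Y_0/F^{1/p}$ equals $1$ plus a term of negative order. The error $\mathcal E(Y_0)$ has order $1/p-2$, and each iteration lowers the order of the error by $2\beta$. Fix $n\ge1$ so large that, for $Y_*=Y_n$, the function $e^{\delta s/2}\mathcal E(Y_*)$ has order $-20$.

Put $\varpi=g_\kappa'(Y_*)^{1/2}$ and
\[
\zeta=\zeta_1+i\zeta_2=e^{\delta s/2}\big(\varpi^{1/2}(Y-Y_*)+i\varpi^{-1/2}(P-Y_*')\big).
\]
A direct computation turns \eqref{sys} into the Hamiltonian system $\zeta_1'=\partial_{\zeta_2}\mathcal H$, $\zeta_2'=-\partial_{\zeta_1}\mathcal H$, where
\begin{multline*}
\mathcal H=\frac\varpi2|\zeta|^2+\frac12\Big(\frac{\varpi'}\varpi+\delta\Big)\zeta_1\zeta_2+\sum_{j=3}^{p+1}\frac{g_\kappa^{(j-1)}(Y_*)}{j!\,\varpi^{j/2}}\,e^{-(j-2)\delta s/2}\zeta_1^j\\
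+\varpi^{-1/2}e^{\delta s/2}\mathcal E(Y_*)\,\zeta_1 .
\end{multline*}
After division by $\varpi$, the coefficient of $\zeta_1\zeta_2$ has order $-\beta$, and that of $\zeta_1^j$, $j\ge3$, has order $-(j-2)\alpha$.

\medskip\noindent\textbf{Step 2. Birkhoff normalization.}
Let $M=(2C_2+25)^{1/2}$. We work on $|\zeta|\le4M$ and take $L$ large. Write
\[
\mathcal H=\tfrac12\varpi|\zeta|^2+\mathcal Z+\mathcal N+\mathcal O .
\]
Here $\mathcal Z$ is a polynomial in $|\zeta|^2$, $\mathcal N$ is a finite sum of monomials $\zeta^l\bar\zeta^m$ with $l\ne m$ and $l+m\ge2$, and $\mathcal O$ has order $-20$. Initially $\mathcal O$ is the linear term, and $\mathcal Z/\varpi$ and $\mathcal N/\varpi$ have order $-\alpha$.

Suppose that $\mathcal N/\varpi$ has order $-r$, with $r\ge\alpha$. Dividing each monomial by $\pm i(l-m)\varpi$ gives a real polynomial $\chi$ of order $-r$ with $\{\frac12\varpi|\zeta|^2,\chi\}=-\mathcal N$. We change variables by the time-one map of $\chi$, taken at fixed $s$. This removes $\mathcal N$. The new polynomial terms of the Lie series are $\partial_s\chi$, the brackets of $\chi$ with $\mathcal Z$ and $\mathcal N$, and further brackets of these with $\chi$. After division by $\varpi$, all of them have order $-r-\alpha$. Each bracket with $\chi$ lowers the order by at least $\alpha$. So we may keep a fixed number of terms of the series and put the Taylor remainder in $\mathcal O$.

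After a fixed number of such steps, $\mathcal N$ has order $-20$. The total change of variables fixes $0$ and differs from the identity by a map of order $-\alpha$. In the new variable, still called $\zeta$, we have for $|\zeta|\le3M$
\begin{equation}\label{nf}
\zeta'=-i\,\nu_\theta(s,|\zeta|^2)\,\zeta+(\text{order }-20),
\end{equation}
where $\nu_\theta(s,I)$ is a real polynomial in $I$. We claim that, for some $\eta\in(0,1/3)$,
\begin{equation}\label{nu}
\begin{aligned}
\nu_\theta&=\sqrt p\,|F|^{k/p}+(\text{order }k/p-\eta),\\
\partial_I\nu_\theta&=-\frac{(p-1)(2p+1)}{48}\,|F|^{-2/p}e^{-\delta s}+(\text{order }-2/p-\eta).
\end{aligned}
\end{equation}
Indeed, at every step the coefficients of degree $j$, divided by $\varpi$, have order $-(j-2)\alpha$. The contributions that involve $\partial_s$, $\delta$, $\kappa$ or $Y_*-Y_0$ (other than through the factor $e^{-\delta s/2}$) have lower order. Since $k/p-2\alpha=-2/p$, the leading terms are those of the frozen oscillator $Y''+Y^p=F$. For $u''+\varpi^2u+a_2u^2+a_3u^3+\dots=0$, the frequency at amplitude $\rho$ is \cite[\S28]{LL}
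\[
\varpi+\Big(\frac{3a_3}{8\varpi}-\frac{5a_2^2}{12\varpi^3}\Big)\rho^2+O(\rho^4).
\]
Substituting $\varpi^2=pY_0^{p-1}$, $a_j=\binom pjY_0^{p-j}$ and $\rho^2=Ie^{-\delta s}/\varpi$ gives \eqref{nu}.

We also need to compare the coordinates attached to consecutive zeros. Let
\[
\sigma(\theta)=e^{-\gamma T(\theta)/2}.
\]
The functions $Y_*$ and $\varpi$ do not depend on the origin of time. Moving the origin to the next zero therefore replaces the coordinate of Step 1 by $\sigma\zeta$, and $\mathcal H$ by $\sigma^2\mathcal H(\cdot/\sigma)$. Every operation of Step 2 commutes with this dilation. Hence, at the common time, the final coordinates satisfy exactly
\begin{equation}\label{match}
\zeta_{\Pi\theta}(s_-)=\sigma(\theta)\,\zeta_\theta(s_+).
\end{equation}

\medskip\noindent\textbf{Step 3. Removing the rotation.}
For $\pm s\ge L$ put
\[
\Theta(s,I)=\int_{\pm L}^s\nu_\theta(s',I)\,ds',\qquad w=e^{i\Theta(s,|\zeta|^2)}\zeta .
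\]
The derivatives of $\Theta$ with respect to $I$, and their first derivatives with respect to $\theta$, are $O(s^2)$, and so is $\partial_\theta\Theta$. Hence \eqref{nf} becomes
\begin{equation}\label{w}
w'=X(s,w;\theta),\qquad|X|+|D_wX|+|\partial_\theta X|\le C|s|^{-10}.
\end{equation}

\subsection{The passage through a zero}
Near the equilibrium, $J$ is asymptotic to $\frac12(\varpi(Y-Y_0)^2+P^2/\varpi)$. Therefore, at $s=\pm L$, we have $J=\frac12|\zeta|^2+o(1)$ on bounded sets as $L\to\infty$ and $\delta L\to0$. We now fix $L$ large and then take $\mu$ small.

A solution with $|w(s_-)|\le1$ has $|w(-L)|\le2$ by \eqref{w}, so $J(-L)\le3$. By Lemma~\ref{lem:apriori}, $J(L)\le C_2+12$. Hence $|w(L)|\le M$ and $|w(s_+)|\le2M$. The last bound also holds for every bounded solution, since those have $J\le C_2$.

We write $w^\pm=w(s_\pm)$ and define the passage map on the closed unit disc by
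\[
\K_\theta(w^-)=w^+ .
\]
For $\mu=0$, the values $w^\pm$ are the limits at $\pm\infty$, and we denote the map by $\K^0_\theta$.

By \eqref{w}, the flow on $|s|\ge L'$ is $C^1$-close to the identity when $L'$ is large, uniformly in all parameters. On $|s|\le L'$, the equation and the changes of variables converge smoothly to those for $\mu=0$. It follows that $\K^0_\theta$ is a $C^1$ local diffeomorphism depending continuously on $\theta$, and that
\begin{equation}\label{conv}
\|\K_\theta-\K^0_\theta\|_{C^1}\to0\quad\text{as }\mu\to0,\qquad|\partial_\theta\K_\theta|\le C,
\end{equation}
uniformly in $\theta$ and $\gamma$. In the second estimate, the dependence of $s_+$ on $\theta$ contributes only $O(\mu^{-1}s_+^{-10})$.

The next lemma says that a solution which arrives at a zero without oscillating always leaves with an oscillation.

\begin{lemma}\label{lem:kick}
For every $\theta\in\Sigma$ we have $\K^0_\theta(0)\ne0$.
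\end{lemma}

\begin{proof}
Otherwise $Y''+Y^p=as$ has a solution with $w\to0$ at both ends. By \eqref{w}, $w=O(|s|^{-9})$, so $Y-Y_*$ and $Y'-Y_*'$ are $O(|s|^{-8})$. Changing the sign of $Y$ if necessary, we may assume $a>0$.

For $s>0$ let $h=(as)^{1/p}$ and $u=Y-h$. Note that $h'>0$, $h''<0$ and $h'''>0$. By Step 1,
\[
u=-\frac{h''}{ph^{p-1}}\,(1+o(1)),\qquad u'\to0\qquad(s\to\infty).
\]
In particular $u>0$ for large $s$, and $u=O(s^{2/p-3})$. The function
\[
Q=\tfrac12u'^2+\int_0^u\big((h+y)^p-h^p\big)dy+h''u
\]
thus tends to $0$ at infinity. Since $u''+(h+u)^p-h^p+h''=0$, we have
\[
Q'=ph'\int_0^u\big((h+y)^{p-1}-h^{p-1}\big)dy+h'''u ,
\]
which is positive wherever $u>0$. If $u$ had a last zero $s_1>0$, then $Q(s_1)\ge0$ and $Q$ would be strictly increasing after $s_1$. This contradicts $Q\to0$.

Hence $Y(s)>(as)^{1/p}$ for all $s>0$. The same argument applies to $-Y(-s)$, and gives $Y(s)<(as)^{1/p}$ for $s<0$. So $Y(0)=0$ and $Y(s)/s\to\infty$ as $s\to0$. This is impossible, since $Y$ is smooth.
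\end{proof}

\subsection{The map from one zero to the next}
Define the shear
\[
B=\delta^{-(p-2)/p}.
\]
From \eqref{Astar} and $\mu=A^{-(p-1)/(3p-1)}$ one checks that
\begin{equation}\label{balance}
Be^{-\gamma T/2}=\Big(\frac A{A_*(T)}\Big)^{\frac{(p-1)(p-2)}{p(3p-1)}}.
\end{equation}
Along a solution we write $\theta_n=\Pi^n\theta$, and $w_n^\pm$ for the coordinates attached to the $n$-th zero.

\begin{proposition}\label{prop:return}
There is $r_0\in(0,1)$ such that the following holds for small $\mu>0$.
\begin{enumerate}
\item[(i)] If $|w_n^+|\le2M$, then
\[
w_{n+1}^-=\sigma(\theta_n)\,e^{-i\Psi(\theta_n,|w_n^+|^2)}\,w_n^+ ,
\]
where the real function $\Psi(\theta,I)$ satisfies, uniformly for $0\le I\le4M^2$,
\[
\Psi=\mu^{-\beta}\big(\sqrt p\,S(\theta)+o(1)\big),\qquad|\partial_\theta\Psi|\le C\mu^{-\beta},\qquad-\partial_I\Psi\asymp B .
\]
\item[(ii)] Let $z_\theta=\K^0_\theta(0)$, and let $e_\theta$ be the gradient of $|\K^0_\theta|^2$ at $0$. Then $|z_\theta|\ge c$ and $|e_\theta|\ge c$. For $|w|\le r_0$,
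\[
|\K_\theta(w)-z_\theta|\le\tfrac1{10}|z_\theta|,\qquad\big|\nabla|\K_\theta|^2(w)-e_\theta\big|\le\tfrac12|e_\theta| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{match} and the definition of $w$, the formula in (i) holds with
\[
\Psi(\theta,I)=\int_L^{s_+}\nu_\theta(s,I)\,ds+\int_{s_-}^{-L}\nu_{\Pi\theta}(s,\sigma^2I)\,ds .
\]
We insert \eqref{nu}. The leading terms add up to
\[
\sqrt p\int_L^{T/\mu-L}|F|^{k/p}ds=\sqrt p\,\mu^{-\beta}S(\theta)+O(1),
\]
where the error also has a bounded derivative in $\theta$. The remaining terms and their derivatives in $\theta$ are $O(\mu^{-\beta+\eta/2})$. This includes the contributions of the endpoint $s_+$ and of $\partial_\theta\sigma^2=O(\gamma)$. In the same way,
\[
\partial_I\Psi=-\frac{(p-1)(2p+1)}{48}\int_L^{T/\mu-L}|F|^{-2/p}e^{-\delta s}ds+O\big(\mu^{-(p-2)/p+\eta/2}\big).
\]
The integral is comparable to $\int_0^\infty s^{-2/p}e^{-\delta s}ds\asymp B$, because $\gamma\ge1$ and $\delta L$ is small. The error is $o(B)$ by \eqref{regime}. This proves (i).

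For (ii), Lemma~\ref{lem:kick} gives $z_\theta\ne0$. Since $D\K^0_\theta(0)$ is invertible, also $e_\theta\ne0$. The estimates follow from \eqref{conv} and the compactness of $\Sigma$.
\end{proof}

\section{The threshold: Proof of Theorem~\ref{thm2}}\label{sec:proof2}

Decreasing $c_0$ in Theorem~\ref{thm1}, we may assume that $A_*(T_{\max})\ge e^{c_0\gamma}$. By that theorem, only $A\ge e^{c_0\gamma}$ remains to be considered. Then \eqref{regime} holds with a fixed $\Gamma$, and $\mu$ is small when $\eps$ is small.

Take $\eps$ so small that $2Me^{-\gamma T_{\min}/2}\le r_0$. Put $\sigma_0=e^{-\gamma T_{\max}/2}$ and $c_1=\frac12\min_\Sigma|z_\theta|$. By Proposition~\ref{prop:return}, the map $w_n^-\mapsto w_{n+1}^-$ sends the disc $|w|\le r_0$ into the annulus
\[
\mathcal A=\{c_1\sigma_0\le|w|\le r_0\}.
\]
Every bounded solution has $|w_n^+|\le2M$ for all $n$. It therefore has $|w_n^-|\le r_0$ for all $n$, and hence $w_n^-\in\mathcal A$ for all $n$.

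\subsection{Below the threshold}
By \eqref{conv} and Proposition~\ref{prop:return}(i), the derivative of $w_n^-\mapsto w_{n+1}^-$ has norm at most $C_3B\sigma(\theta_n)$. The derivative over $n$ steps thus has norm at most
\[
(C_3B)^ne^{-\gamma t_n(\theta)/2}.
\]
If $A\le cA_*(\overline T)$ with $c$ small, then \eqref{balance} gives $C_3Be^{-\gamma\overline T/2}\le\frac12$. By \eqref{meanT}, the derivative tends to zero uniformly as $n\to\infty$. For fixed $(\eps,A)$, the changes of coordinates and the flow between consecutive zeros have bounded derivatives, and so do their inverses. Hence Lemma~\ref{lem:crit} applies, and (a) is proved.

\subsection{Above the threshold}
By \eqref{balance}, the assumption $A\ge CA_*(T_{\max})$ with $C$ large means that $B\sigma_0$ is as large as we wish. In what follows, $\arg$ denotes a continuous determination of the argument.

\begin{lemma}\label{lem:stretch}
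Fix $K>0$, and let $B\sigma_0$ be large and $\mu$ small in terms of $K$. Consider a continuous family of solutions, indexed by $\xi$ in a compact interval. Suppose that $w_n^-(\xi)\in\mathcal A$ and that $\theta_n(\xi)$ describes a path in $\Sigma$ of length at most $K\mu^\beta$. If $\arg w_n^-$ has oscillation at least $2\pi$, then $\arg w_{n+1}^-$ has oscillation at least $4\pi$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be one of the points $\theta_n(\xi)$. There are parameters $\xi_\pm$ for which $y_\pm=w_n^-(\xi_\pm)$ is a positive multiple of $\pm e_\vartheta$. We integrate the gradient of $|\K_\vartheta|^2$ along the segment from $y_-$ to $y_+$. By Proposition~\ref{prop:return}(ii),
\[
|\K_\vartheta(y_+)|^2-|\K_\vartheta(y_-)|^2\ge\tfrac12|e_\vartheta|\,(|y_+|+|y_-|)\ge c\sigma_0 .
\]
So the two values $\Psi(\vartheta,|\K_\vartheta(y_\pm)|^2)$ differ by at least $cB\sigma_0$. Replacing $\vartheta$ by $\theta_n(\xi_\pm)$ changes them by at most
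\[
CK\mu^\beta(\mu^{-\beta}+B)\le CK .
\]
Moreover, $w_n^+(\xi)$ stays within $|z_\vartheta|/5$ of $z_\vartheta$, so its argument oscillates by less than $1$. By Proposition~\ref{prop:return}(i), $\arg w_{n+1}^-$ changes by at least $cB\sigma_0-CK-1\ge4\pi$ between $\xi_-$ and $\xi_+$.
\end{proof}

\begin{proof}[Proof of (b)]
After a translation of time we may take $\theta\in\Sigma$. For $N\ge1$, consider the solutions with this phase for which $w_{-N}^-$ runs once around the circle $|w|=r_0$. They satisfy $w_n^-\in\mathcal A$ for all $n\ge-N$. Applying Lemma~\ref{lem:stretch} $N$ times, we see that $\arg w_0^-$ takes every value modulo $2\pi$. Given $\phi\in\T$, choose for each $N$ one of these solutions with $\arg w_0^-=\phi$. A subsequence converges, as $N\to\infty$, to a bounded solution with $\arg w_0^-=\phi$. Different values of $\phi$ give different solutions.
\end{proof}

\begin{proof}[Proof of (c)]
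Suppose that \eqref{eq} has an almost periodic solution $x$ for the phase $\theta^0$. The equation shows that $\dot x$ and $\ddot x$ are bounded, so $\dot x$ is almost periodic too.

We first embed $x$ in a continuous family of solutions. Let $b\R$ be the Bohr compactification of $\R$, that is, the compact group of all characters $\chi$ of the discrete group $\R$. The pair $(x,\dot x)$ extends to a continuous map $X:b\R\to\R^2$. By the density of $\R$ in $b\R$, the function $t\mapsto X(\chi+t)$ is a bounded solution for the phase $\theta^0+(\arg\chi(\omega_j))_{j=1}^d$.

Since the $\omega_j$ are rationally independent, there are $\mathbb Q$-linear maps $l_j:\R\to\mathbb Q$ with $l_j(\omega_j)=1$ and $l_j(\omega_i)=0$ for $i\ne j$. For $\vartheta\in\R^d$ define the character
\[
\chi_\vartheta(\tau)=\exp\Big(i\sum_j\vartheta_jl_j(\tau)\Big).
\]
It depends continuously on $\vartheta$. Since $X$ is uniformly continuous, the solutions $X(\chi_\vartheta+t)$, whose phases are $\theta^0+\vartheta$, depend continuously on $\vartheta$ \emph{uniformly in $t\in\R$}.

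By $\mathbf N$ there is a smooth arc $\theta(\xi)$, $0\le\xi\le1$, in $\Sigma$ with $S(\theta(0))\ne S(\theta(1))$. We choose it independently of $\eps$ and $A$. Lifting it to $\R^d$, we obtain a family of bounded solutions indexed by $\xi$, continuous in the uniform norm.

Let $t_n(\xi)$ be the time of the $n$-th zero, so that $\theta_n(\xi)=\theta(\xi)+\omega t_n(\xi)$. Differentiating $f(\theta_n(\xi))=0$ gives
\[
t_n'(\xi)=-\frac{\nabla f(\theta_n)\cdot\theta'(\xi)}{\nabla f(\theta_n)\cdot\omega}.
\]
So $t_n$ and $\theta_n$ are Lipschitz in $\xi$, uniformly in $n$. It follows that, for fixed $(\eps,A)$,
\begin{equation}\label{equi}
\text{the functions }\xi\mapsto w_n^-(\xi)\in\mathcal A,\quad n\ge0,\quad\text{are equicontinuous.}
\end{equation}

By Proposition~\ref{prop:return}(ii), the oscillation of $\arg w_0^+$ on $[0,1]$ is bounded independently of $\mu$. By part (i) of the same proposition and the choice of the arc, $\arg w_1^-$ changes by at least $c\mu^{-\beta}$ on $[0,1]$. Hence there is an interval $\mathcal I_1$ of length at most $C\mu^\beta$ on which $\arg w_1^-$ has oscillation at least $2\pi$. All the paths $\theta_n(\mathcal I_1)$ have length at most $K\mu^\beta$, with $K$ independent of $n,\eps,A$.

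Suppose that $\arg w_n^-$ has oscillation at least $2\pi$ on an interval $\mathcal I_n\subset\mathcal I_1$. By Lemma~\ref{lem:stretch}, $\mathcal I_n$ contains two intervals with disjoint interiors on each of which $\arg w_{n+1}^-$ has oscillation at least $2\pi$. Let $\mathcal I_{n+1}$ be the shorter one. The lengths of the intervals $\mathcal I_n$ tend to zero, whereas $w_n^-(\mathcal I_n)$ has diameter at least $2c_1\sigma_0$ for every $n$. This contradicts \eqref{equi}.
\end{proof}

\section{Results for specific forcings}\label{sec:examples}

\subsection{Amplitude modulation: Proof of Corollary~\ref{cor}}
Here $\Sigma=\{\theta_1=\pm\pi/2\}$, condition $\mathbf Z$ holds, and $T\equiv\pi$. It remains to check $\mathbf N$ when $b$ is not constant.

Put $r=k/p$ and $\omega'=(\omega_2,\dots,\omega_d)$. On the component $\theta_1=-\pi/2$, the function $S$ is a translate of
\[
\theta'\longmapsto\int_{-\pi/2}^{\pi/2}b(\theta'+\omega't)^r\cos^rt\,dt .
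\]
Its $j$-th Fourier coefficient is that of $b^r$ multiplied by Cauchy's integral
\[
\int_{-\pi/2}^{\pi/2}e^{iyt}\cos^rt\,dt=\frac{\pi\,\Gamma(r+1)}{2^r\,\Gamma\big(1+\frac{r+y}2\big)\,\Gamma\big(1+\frac{r-y}2\big)},\qquad y=j\cdot\omega' ,
\]
where $\Gamma(\cdot)$ is Euler's function. This integral vanishes only at rational values of $y$, while $j\cdot\omega'$ is irrational for $j\ne0$. So $S$ is not constant, and Theorem~\ref{thm2} applies. \qed

\subsection{Two tones}
Let $f=\cos\theta_1+m\cos\theta_2$ and $\omega=(1,\omega_2)$, with $0<m<1$ and $\omega_2\in(0,1)$ irrational. A common zero of $f$ and $\omega\cdot\nabla f$ would give $1=m^2(\cos^2\theta_2+\omega_2^2\sin^2\theta_2)<1$. So $\mathbf Z$ holds. The set $\Sigma$ consists of two graphs over $\theta_2$, each crossed once per revolution of $\theta_1$. Hence $\overline T=\pi$.

Consider the two orbit segments in $\{f>0\}$ that pass through $(0,0)$ and $(0,\pi)$. They start on the same component of $\Sigma$, and along them the forcing is $\cos t\pm m\cos\omega_2t$. The second segment is contained in $|t|<\pi/2$, where $\cos\omega_2t>0$. So the first segment gives the larger value of $S$, and $\mathbf N$ holds. All three parts of Theorem~\ref{thm2} apply, and $T_{\max}\to\pi$ as $m\to0$.

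\begin{remark}
For $d\ge2$, condition $\mathbf N$ is open and dense among the forcings that satisfy $\mathbf Z$. It is open because $S$ depends continuously on $f$ in the $C^1$ topology. For density, multiply $f$ by $(1+\psi)^{p/k}$, where $\psi$ is a small trigonometric polynomial. This leaves $\Sigma$ unchanged and adds $\int_0^T\psi|f|^{k/p}dt$ to $S$. The added term can be given different values at two nearby points of $\Sigma$.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:crit}}\label{app}

By compactness, $\|D\Phi_{t_0}\|\le\rho<1$ on a neighborhood of $\mathcal B$. Let $\mathcal D\subset\R^2$ be a closed disc. By Lemma~\ref{lem:bounds}, all orbits starting in $\T^d\times\mathcal D$ enter this neighborhood by a common time and remain there. Hence $\|D\Phi_t\|\le C_{\mathcal D}\,\rho^{t/t_0}$ on $\T^d\times\mathcal D$.

Since $\mathcal D$ is convex, any two solutions with the same phase approach each other exponentially. Starting at times tending to $-\infty$, we see that $\mathcal B$ has exactly one point $X(\theta)$ over each $\theta$. As $\mathcal B$ is compact, $X$ is continuous. Its first component is the hull function $U$.

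To prove analyticity, choose $t_1$ with $\|D\Phi_{t_1}\|\le\frac14$ on $\mathcal B$. For some $r>0$, the map $\Phi_{t_1}$ is holomorphic and satisfies $\|D\Phi_{t_1}\|\le\frac12$ on a complex $4r$-neighborhood of $\mathcal B$. The function $X$ is a fixed point of the operator
\[
(\mathcal TV)(\theta)=\Phi_{t_1}\big(\theta-\omega t_1,V(\theta-\omega t_1)\big).
\]
Take a trigonometric polynomial $V_0$ with $\sup|V_0-X|\le r/4$. Then $|\mathcal TV_0-V_0|\le3r/8$ on $\T^d$, and hence $|\mathcal TV_0-V_0|\le r/2$ on a thin complex strip around $\T^d$. So $\mathcal T$ is a contraction of the closed ball of radius $r$ about $V_0$ in the space of bounded holomorphic functions on the strip. On $\T^d$, both its fixed point and $X$ lie in the region where $\mathcal T$ contracts, so they coincide. \qed

\end{document}
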